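\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\Prob}{{\mathcal P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Cpl}{{\mathcal C}}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\EVI}{\mathrm{EVI}}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}
\title[Short Proofs for Brownian Couplings and Variable Ricci Bounds]
{Short Proofs for Pathwise Brownian Couplings and Variable Ricci Bounds}
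\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Sturm on infinitesimally Hilbertian
metric measure spaces which satisfy $\CD(K,\infty)$:
\begin{itemize}
\item for any joint initial law, two Brownian motions can be coupled so that
a.s.\ $d(B^1_{s+t},B^2_{s+t})\le e^{-Kt/2}\,d(B^1_s,B^2_s)$ for all $s,t\ge0$;
\item for a variable bound $k\ge K$, the conditions $\CD(k,\infty)$ and
$\EVI_k$ are equivalent.
\end{itemize}
The coupling is obtained by integrating one inequality for the heat kernel and
applying Strassen's theorem on path space. We derive that inequality directly
from the $L^2$-gradient estimate, so the $W_\infty$-contraction of the heat flow
is not assumed. The equivalence is proved by a purely metric argument which uses
neither uniqueness nor compactness of optimal plans.
\end{abstract}

\maketitle

\section{Heat Flow under a Uniform Ricci Bound}

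We work in the setting of \cite{Stu}. Thus $(X,d)$ is a complete separable length
space and $m$ is a Borel measure of full support with
$\int e^{-Cd^2(x_0,\cdot)}\,dm<\infty$ for some $x_0$ and $C$. The Cheeger energy
$\E$ is quadratic, and $\CD(K,\infty)$ holds for some $K\in\R$.

\subsection{Energy, Entropy, and Brownian Motion}

We write $|Df|$ for the local Lipschitz constant of $f$ and $\Dom(\Ent)$ for the
set of measures of finite entropy in the Wasserstein space $(\Prob_2(X),W_2)$.
An \emph{optimal plan} from $\mu_0$ to $\mu_1$ is a probability measure $\Theta$
on constant speed minimizing geodesics $\gamma:[0,1]\to X$ under which
$(\gamma_0,\gamma_1)$ is a $W_2$-optimal coupling of $\mu_0$ and $\mu_1$. The law
of $\gamma_r$ is denoted by $(e_r)_*\Theta$, and $\frac{d^+}{dt}$ is the upper
right derivative. The following basic facts are all that we take from the theory
of such spaces.

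\begin{proposition}[\cite{AGS1}, \cite{AGS2}, \cite{AGMR}; for (iv) also
\cite{DS}, \cite{Lis}]\label{basic}\
\begin{itemize}
\item[\bf(i)] $\E(u)=\int\Gamma(u)\,dm$ is a strongly local Dirichlet form with
carr\'e du champ $\Gamma$. Lipschitz functions $f$ with bounded support lie in
$\Dom(\E)$ and satisfy $\Gamma(f)\le|Df|^2$. A bounded continuous
$u\in\Dom(\E)$ with $\Gamma(u)\le L^2$ is $L$-Lipschitz.
\item[\bf(ii)] The heat semigroup $T_t=e^{t\Delta}$ is given by Markov kernels
$p_t(x,\cdot)$, and it maps bounded Lipschitz functions to Lipschitz functions.
For $u\in\Dom(\E)$,
\begin{equation}\label{GE}
\Gamma(T_tu)\le e^{-2Kt}\,T_t\Gamma(u)\qquad m\text{-a.e.}
\end{equation}
\item[\bf(iii)] For $\mu\in\Prob_2(X)$ the curve
$\sigma_t=\int p_t(x,\cdot)\,d\mu(x)$ is $W_2$-continuous on $[0,\infty)$. On
$(0,\infty)$ it is locally Lipschitz, lies in $\Dom(\Ent)$, and satisfies for all
$\nu\in\Dom(\Ent)$
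\begin{equation}\label{EVIK}
\frac{d^+}{dt}\frac12W_2^2(\sigma_t,\nu)+\frac K2W_2^2(\sigma_t,\nu)
\le\Ent(\nu)-\Ent(\sigma_t).
\end{equation}
\item[\bf(iv)] $\Ent$ is lower semicontinuous on $\Prob_2(X)$. Any two measures
in $\Dom(\Ent)$ are joined by an optimal plan. Along each such plan $\Theta$ the
function $r\mapsto\Ent((e_r)_*\Theta)$ is semiconvex, finite and continuous on
$[0,1]$.
\end{itemize}
\end{proposition}

\emph{Brownian motion} is the continuous Markov process with transition kernels
$p_{t/2}$ (see \cite{AGS1}, \cite{AGMR} and Remark \ref{start}). Its laws $\PP^x$
on the Polish space $\Omega=C(\R_+,X)$ depend measurably on the starting point
$x$, and we put $\PP^\mu=\int\PP^x\,d\mu(x)$.

\subsection{Earlier Proofs}

The coupling theorem \cite[Thm.~2.9]{Stu} was deduced from Savar\'e's estimate
\begin{equation}\label{Winf}
W_\infty\big(p_t(x,\cdot),p_t(y,\cdot)\big)\le e^{-Kt}d(x,y).
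\end{equation}
The deduction uses a measurable selection of one-step couplings, dyadic
semigroups of universally measurable kernels, a diagonal argument, a projective
limit and a continuous modification. The proof of \eqref{Winf} in \cite{Sav}
carries Bakry's self-improvement argument \cite{Bak} over to a measure-valued
$\Gamma_2$-operator by means of capacities, and then applies Kuwada's duality
\cite{Kuw}. Braun, Habermann and Sturm \cite{BHS} obtain a more general coupling,
for variable bounds, from self-improvement and $L^p$-transport estimates.

Section 2 replaces Sturm's construction by one induction and one compactness
argument. Its only geometric input is Proposition \ref{harnack}, which follows at
once from \eqref{Winf}. A reader who grants \eqref{Winf}, as is done in
\cite{Stu}, may therefore go straight to Section 2. In the rest of the present
section we prove Proposition \ref{harnack} from \eqref{GE}, without
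measure-valued operators, capacities or Hamilton-Jacobi equations.

Section 3 proves \cite[Thm.~3.4]{Stu} and is independent of all this. The results
of \cite{Stu} on stability and on the local-to-global property are not treated
here.

\subsection{Gradient Estimates with Frozen Coefficients}

Consider the algebra $\V=\Dom(\E)\cap L^\infty$ and the space
\[
\A=\{u\in\Dom(\Delta):\ u,\Gamma(u)\in L^\infty,\ \Delta u\in\Dom(\E)\}.
\]
For $u,v\in\A$ put
\begin{align*}
D_t(u,v)&=T_t\Gamma(u,v)-e^{2Kt}\,\Gamma(T_tu,T_tv),\\
S(u,v)&=\Gamma(u,\Delta v)+\Gamma(v,\Delta u)+2K\,\Gamma(u,v).
\end{align*}
Then \eqref{GE} says that $D_t(u,u)\ge0$. Since $(T_tu-u)/t\to\Delta u$ in
$\Dom(\E)$ as $t\downarrow0$,
\begin{equation}\label{S}
\tfrac1t\big[e^{2Kt}\,\Gamma(T_tu,T_tv)-\Gamma(u,v)\big]\to S(u,v)
\qquad\text{in }L^1.
\end{equation}

\begin{lemma}[cf.\ \cite{Sav}]
If $u,v\in\A$, then $\Gamma(u,v)\in\V$ and $uv\in\A$.
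\end{lemma}

\begin{proof}
The function $G=\Gamma(u)\ge0$ lies in $L^1\cap L^\infty$. By \eqref{GE} and
\eqref{S},
\[
\int G\,(G-T_tG)\,dm\le\int G\,\big(G-e^{2Kt}\Gamma(T_tu)\big)\,dm=O(t),
\]
so $G\in\Dom(\E)$ by the spectral theorem. Polarization gives the first claim.
The second follows from $\Delta(uv)=u\Delta v+v\Delta u+2\Gamma(u,v)$, because
multiplication by $u$ or $v$ preserves $\Dom(\E)$.
\end{proof}

Consequently, for $u,v\in\A$ and every weight $\phi\in\V$,
\begin{equation}\label{B}
B(u,v;\phi):=\lim_{t\downarrow0}\frac1{2t}\int\phi\,D_t(u,v)\,dm
=-\frac12\int\big[\Gamma(\phi,\Gamma(u,v))+\phi\,S(u,v)\big]\,dm.
\end{equation}
Following Bakry \cite{Bak}, we test curvature on a quadratic polynomial in two
functions whose coefficients depend on the point. We insert these coefficients
\emph{before} letting $t\downarrow0$. At that stage $D_t$ is an ordinary function,
and the coefficients simply become part of the weight.

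\begin{lemma}\label{frozen}
For $u,h\in\A$, $\lambda\in\R+\V$ and $0\le\phi\in\V$,
\[
B(u,u;\phi)\ge\int\phi\,\big[\lambda\,\Gamma(h,\Gamma(u))
-\lambda^2\,\Gamma(u)\Gamma(h)\big]\,dm.
\]
\end{lemma}

\begin{proof}
For $a,b,c\in\R$ let $w=u-c\,(uh-bu-ah)$. Expanded by bilinearity, $D_t(w,w)$ is
a polynomial in $(a,b,c)$ whose coefficients are fixed functions on $X$. Outside
one null set it is nonnegative for all rational triples, hence for all real
triples. At the point $x$ we may thus take
$(a,b,c)=(u(x),h(x),\lambda(x)/2)$. Multiplying by $\phi/2t$, integrating and
using \eqref{B}, we get
\begin{equation}\label{poly}
\begin{split}
0\le{}&B(u,u;\phi)-L(u;\lambda\phi)\\
&+\tfrac14\big[L(uh;\lambda^2\phi)-L(u;h\lambda^2\phi)-L(h;u\lambda^2\phi)\big],
\end{split}
\end{equation}
where $L(v;\psi):=B(uh,v;\psi)-B(u,v;h\psi)-B(h,v;u\psi)$.

It remains to compute $L$. For $\xi,\psi\in\V$, integration by parts gives
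\[
-\frac12\int\big[\Gamma(\psi,u\xi)-\Gamma(u\psi,\xi)\big]\,dm
=\int\psi\,\Big[\Gamma(u,\xi)+\frac12\,\xi\,\Delta u\Big]\,dm.
\]
We use this with $\xi=\Gamma(h,v)$, and once more with $u$ and $h$ interchanged.
By the Leibniz rule, $\Gamma(uh,v)=u\Gamma(h,v)+h\Gamma(u,v)$ and
\[
S(uh,v)-hS(u,v)-uS(h,v)
=\Gamma(h,v)\Delta u+\Gamma(u,v)\Delta h+2\Gamma(v,\Gamma(u,h)).
\]
The terms with Laplacians cancel, and $L(v;\psi)=\int\psi\,H(v)\,dm$ with
\[
H(v)=\Gamma(u,\Gamma(h,v))+\Gamma(h,\Gamma(u,v))-\Gamma(v,\Gamma(u,h)).
\]
Now $H(u)=\Gamma(h,\Gamma(u))$, and the Leibniz rule yields
\[
H(uh)-hH(u)-uH(h)=2\Gamma(u)\Gamma(h)+2\Gamma(u,h)^2\le4\Gamma(u)\Gamma(h).
\]
Inserting these two formulas into \eqref{poly} proves the lemma.
\end{proof}

\begin{lemma}\label{slope}
Let $f,g$ be Lipschitz with bounded support and $|Df|\le g$. Then
$|DT_tf|\le e^{-Kt}\,T_tg$ at every point of $X$, for every $t>0$.
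\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and $0\le\phi_0\in\V$. For $s\in[0,t]$ put
\[
u=T_{t-s}f,\quad h=T_{t-s}g,\quad \phi=T_s\phi_0,\quad
\lambda=\frac1{\epsilon+h},\quad G=\Gamma(u),
\]
and $\Phi(s)=e^{-2Ks}\int\lambda\phi\,G\,dm$. These five functions are bounded
uniformly in $s$, and $u,h\in\A$ for $s<t$. As curves in $\Dom(\E)$, the
functions $u,h,\phi$ are continuous on $[0,t]$ and $C^1$ on $(0,t)$. Hence $\Phi$
is continuous on $[0,t]$ and differentiable on $(0,t)$. Integrating by parts and
using $\Gamma(\lambda,\cdot)=-\lambda^2\Gamma(h,\cdot)$, we find
\begin{align*}
e^{2Ks}\Phi'(s)
&=\int\big[\lambda G\,\Delta\phi+\lambda^2\phi\,G\,\Delta h
-\lambda\phi\,S(u,u)\big]\,dm\\
&=2B(u,u;\lambda\phi)
-2\int\lambda\phi\,\big[\lambda\,\Gamma(h,G)-\lambda^2G\,\Gamma(h)\big]\,dm,
\end{align*}
which is nonnegative by Lemma \ref{frozen}. Since $\Gamma(f)\le g^2$, it follows
that
\[
\int\phi_0\,\frac{\Gamma(T_tf)}{\epsilon+T_tg}\,dm=\Phi(0)\le\Phi(t)
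\le e^{-2Kt}\int\phi_0\,T_tg\,dm.
\]
As $\phi_0$ and $\epsilon$ are arbitrary, $\Gamma(T_tf)\le\rho^2$ a.e., where
$\rho=e^{-Kt}T_tg$.

Now fix $x\in X$ and $M>\rho(x)$. By continuity, $\rho<M$ on some ball $B_R(x)$.
Put $\zeta=M\,(R-d(x,\cdot))_+$ and
$w=(-\zeta)\vee\big((T_tf-T_tf(x))\wedge\zeta\big)$. This function is Lipschitz
with bounded support, and $\Gamma(w)\le M^2$ by locality. So it is $M$-Lipschitz
by Proposition \ref{basic}(i). It agrees with $T_tf-T_tf(x)$ near $x$, whence
$|DT_tf|(x)\le M$.
\end{proof}

\subsection{Enlargement of Sets}

Put $A^r=\{z\in X:d(z,A)\le r\}$, with $\emptyset^r=\emptyset$. On weighted
manifolds the next inequality is due to Bakry, Gentil and Ledoux
\cite[Thm.~3.2]{BGL}. Our proof interpolates along a curve as in \cite{Kuw}, with
enlargements of $A$ in place of the Hopf-Lax semigroup.

\begin{proposition}\label{harnack}
For all compact $A\subset X$, all $x,y\in X$ and all $t>0$,
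\[
p_t(x,A)\le p_t(y,A^r),\qquad\text{where } r=e^{-Kt}d(x,y).
\]
\end{proposition}

\begin{proof}
Let $A\neq\emptyset$, $\delta>0$, $\ell=d(x,y)+\delta$ and $c=e^{-Kt}$. Choose a
$1$-Lipschitz curve $\gamma:[0,\ell]\to X$ from $x$ to $y$. Choose also a smooth
nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,-\delta]$ and $\chi=1$
on $[0,\infty)$. Lemma \ref{slope} applies to
\[
f_s=\chi(cs-d(\cdot,A)),\qquad g_s=\chi'(cs-d(\cdot,A)),
\]
and $\partial_sf_s=c\,g_s$ in the supremum norm. So the continuous function
$F(s)=T_tf_s(\gamma_s)$ has lower right derivative at least
\[
c\,T_tg_s(\gamma_s)-|DT_tf_s|(\gamma_s)\ge0.
\]
Therefore $p_t(x,A)\le F(0)\le F(\ell)\le p_t(y,A^{c\ell+\delta})$. Let
$\delta\downarrow0$.
\end{proof}

\section{Contracting Pairs of Brownian Motions}

\subsection{Finitely Many Times}

An inequality between measures can be integrated over a parameter, whereas
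couplings have to be selected measurably. We therefore integrate Proposition
\ref{harnack} over the past of the two paths first, and only then pass to a
coupling. The tool for this is Strassen's theorem.

\begin{proposition}[{\cite[Thm.~11]{Str}}]\label{strassen}
Let $Y$ be a Polish space, let $R\subset Y\times Y$ be closed, and put
$R(A)=\{y':(y,y')\in R\text{ for some }y\in A\}$. If $\nu_1,\nu_2\in\Prob(Y)$
satisfy $\nu_1(A)\le\nu_2(R(A))$ for all compact $A$, then they have a coupling
concentrated on $R$.
\end{proposition}

(The hypothesis is stated in \cite{Str} for open sets. It follows from ours by
inner regularity.)

Fix $\alpha\in\Prob(X^2)$ with marginals $\alpha_1,\alpha_2$. For
$J\subset\R_+$ let $F_J\subset\Omega^2$ be the closed set of pairs
$(\omega^1,\omega^2)$ for which
\[
t\mapsto e^{Kt/2}\,d(\omega^1_t,\omega^2_t)\quad\text{is nonincreasing on }J.
\]
Let $\Cpl_J$ be the set of couplings $\QQ$ of $\PP^{\alpha_1}$ and
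$\PP^{\alpha_2}$ such that $\QQ(F_J)=1$ and $(\omega^1_0,\omega^2_0)$ has law
$\alpha$.

\begin{lemma}\label{finite}
If $J$ is finite and contains $0$, then $\Cpl_J\ne\emptyset$.
\end{lemma}

\begin{proof}
For $J=\{0\}$ take $\int\PP^x\otimes\PP^y\,d\alpha(x,y)$. Now let
$\QQ\in\Cpl_J$, $s=\max J$ and $t>0$. We construct an element of
$\Cpl_{J\cup\{s+t\}}$. Write $z=(\omega^1,\omega^2)$ and
$r(z)=e^{-Kt/2}d(\omega^1_s,\omega^2_s)$. On $Y=\Omega^2\times\Omega$ consider
the measures
\[
\nu_i(dz,d\eta)=\QQ(dz)\,\PP^{\omega^i_s}(d\eta),\qquad i=1,2,
\]
and the closed relation
\[
R=\big\{((z,\eta),(z',\eta')):\ z=z',\ d(\eta_t,\eta'_t)\le r(z)\big\}.
\]
If $A\subset Y$ is compact, so is each set $A_z=\{\eta_t:(z,\eta)\in A\}$. By
Fubini's theorem and Proposition \ref{harnack},
\[
\nu_1(A)\le\int p_{t/2}(\omega^1_s,A_z)\,\QQ(dz)
\le\int p_{t/2}\big(\omega^2_s,A_z^{r(z)}\big)\,\QQ(dz)=\nu_2(R(A)).
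\]
Proposition \ref{strassen} thus provides a random triple $(z,\eta^1,\eta^2)$ such
that $(z,\eta^i)$ has law $\nu_i$ and $d(\eta^1_t,\eta^2_t)\le r(z)$. For $i=1,2$,
follow $\omega^i$ up to time $s$ and continue with $\eta^i$. By the Markov
property the resulting path has law $\PP^{\alpha_i}$. The joint law of the two
new paths lies in $\Cpl_{J\cup\{s+t\}}$.
\end{proof}

\subsection{All Times}

\begin{theorem}[{\cite[Thm.~2.9]{Stu}}]\label{coupling}
For every $\alpha\in\Prob(X^2)$ there are Brownian motions $B^1,B^2$ on $X$,
defined on one probability space, such that $(B^1_0,B^2_0)$ has law $\alpha$ and
almost surely
\[
d(B^1_{s+t},B^2_{s+t})\le e^{-Kt/2}\,d(B^1_s,B^2_s)\qquad(\forall s,t\ge0).
\]
\end{theorem}

\begin{proof}
The couplings of two given measures on a Polish space form a weakly compact set,
and each $\Cpl_J$ is a closed subset of it. Let $J$ range over the finite subsets
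of $\Q_+$ which contain $0$. Since $\Cpl_{J\cup J'}\subset\Cpl_J\cap\Cpl_{J'}$,
Lemma \ref{finite} shows that these sets have the finite intersection property.
So some $\QQ$ belongs to all of them. It is concentrated on the countable
intersection $\bigcap_JF_J=F_{\Q_+}$, which equals $F_{\R_+}$ because paths are
continuous. Take for $(B^1,B^2)$ the coordinate process under $\QQ$.
\end{proof}

\begin{remark}
Iterating one-step couplings and passing to a weak limit is also the scheme of
\cite{Stu}, and \cite[Sect.~6]{BHS} glues couplings of path laws in time. The use
of Strassen's theorem to compare whole processes goes back to Kamae, Krengel and
O'Brien \cite{KKO}. The shortcut above comes from treating the past as a
coordinate of $Y$.
\end{remark}

\begin{remark}\label{start}
It suffices to know that $\PP^x$ exists for $x$ in a Borel set $X_0$ of full
measure, which is what Dirichlet form theory provides in the first instance.
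Indeed, $p_t(x,\cdot)\ll m$ for $t>0$, so the proof above applies to
$\alpha=\delta_{(x,y)}$ with $x,y\in X_0$. The resulting couplings show that
$x\mapsto\PP^x$ is uniformly continuous on the dense set $X_0$ with respect to
the Prokhorov metric. Its continuous extension to $X$ has the correct finite
dimensional distributions, since $T_t$ preserves bounded Lipschitz functions.
\end{remark}

\section{Variable Ricci Bounds}

Let $k:X\to\R$ be lower semicontinuous with $k\ge K$. Put
$g(s,r)=\min\{s(1-r),r(1-s)\}$ and, for an optimal plan $\Theta$,
\[
\kappa_\Theta(s)=\int k(\gamma_s)\,|\dot\gamma|^2\,d\Theta(\gamma).
\]

\subsection{The Two Conditions}

Both definitions are due to Sturm \cite{Stu}.

\begin{definition}
The condition $\CD(k,\infty)$ holds if any $\mu_0,\mu_1\in\Dom(\Ent)$ are joined
by an optimal plan $\Theta$ such that, for all $r\in[0,1]$,
\begin{equation}\label{CDk}
\Ent((e_r)_*\Theta)\le(1-r)\,\Ent(\mu_0)+r\,\Ent(\mu_1)
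-\int_0^1g(s,r)\,\kappa_\Theta(s)\,ds.
\end{equation}
\end{definition}

\begin{definition}
The condition $\EVI_k$ holds if every $\sigma_0\in\Prob_2(X)$ is the starting
point of a continuous curve $(\sigma_t)_{t\ge0}$ in $\Prob_2(X)$ with the
following property. For all $t>0$ we have $\sigma_t\in\Dom(\Ent)$, and for each
$\nu\in\Dom(\Ent)$ some optimal plan $\Theta$ from $\sigma_t$ to $\nu$ satisfies
\begin{equation}\label{EVIk}
\frac{d^+}{dt}\frac12W_2^2(\sigma_t,\nu)+\int_0^1(1-s)\,\kappa_\Theta(s)\,ds
\le\Ent(\nu)-\Ent(\sigma_t).
\end{equation}
\end{definition}

The wording in \cite{Stu} also admits $\Ent(\nu)=\infty$. The inequality is then
void, and we impose no condition on such $\nu$. The proof in \cite{Stu} has to be
read in the same way, since it applies \eqref{CDk} with $\mu_1=\nu$.

\subsection{Their Equivalence}

\begin{theorem}[{\cite[Thm.~3.4]{Stu}}]\label{equiv}
The following are equivalent:
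\begin{itemize}
\item[\bf(i)] the condition $\CD(k,\infty)$;
\item[\bf(ii)] the condition $\EVI_k$.
\end{itemize}
\end{theorem}

\begin{proof}
``(i)$\Longrightarrow$(ii)'':
Let $(\sigma_t)$ be the heat flow. Fix $t>0$ and $\nu\in\Dom(\Ent)$, and let
$\Theta$ be a plan from $\sigma_t$ to $\nu$ which satisfies \eqref{CDk}. Put
$\eta_r=(e_r)_*\Theta$ and $w=W_2(\sigma_t,\nu)$. For $0<r<1$ and $\tau\ge0$, the
triangle inequality gives
\[
W_2^2(\sigma_{t+\tau},\nu)\le\frac1r\,W_2^2(\sigma_{t+\tau},\eta_r)
+\frac1{1-r}\,W_2^2(\eta_r,\nu),
\]
with equality at $\tau=0$. Differentiate at $\tau=0$, apply \eqref{EVIK} with
$\eta_r$ in place of $\nu$, and then apply \eqref{CDk}:
\begin{align*}
\frac{d^+}{dt}\frac12W_2^2(\sigma_t,\nu)
&\le\frac{\Ent(\eta_r)-\Ent(\sigma_t)}r-\frac K2\,rw^2\\
&\le\Ent(\nu)-\Ent(\sigma_t)
-\int_0^1\frac{g(s,r)}r\,\kappa_\Theta(s)\,ds-\frac K2\,rw^2.
\end{align*}
The left-hand side is finite, $\kappa_\Theta\ge Kw^2$, and
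$g(s,r)/r\uparrow1-s$ for $s>0$ as $r\downarrow0$. Monotone convergence yields
\eqref{EVIk}.

\smallskip
``(ii)$\Longrightarrow$(i)'':
We prove \eqref{CDk} for \emph{every} optimal plan $\Theta$ between
$\mu_0,\mu_1\in\Dom(\Ent)$. The function $k$ is an increasing limit of bounded
Lipschitz functions, and $\EVI_k$ persists when $k$ is decreased. By monotone
convergence we may thus assume that $k$ is bounded and $L$-Lipschitz. Put
\[
\vartheta(\rho)=\min\{L\rho,\,2\sup|k|\},\qquad
c(x,\rho)=\big(k(x)-\vartheta(\rho)\big)\,\rho^2.
\]
Every geodesic $\gamma$ satisfies
\begin{equation}\label{endpoint}
\int_0^1(1-s)\,k(\gamma_s)\,|\dot\gamma|^2\,ds
\ge\tfrac12\,c\big(\gamma_0,d(\gamma_0,\gamma_1)\big).
\end{equation}

Write $\mu_r=(e_r)_*\Theta$, $u(r)=\Ent(\mu_r)$ and $w=W_2(\mu_0,\mu_1)$. Fix
$0<r-h<r+h<1$ and let $(\sigma_t)$ be an $\EVI_k$-curve starting at $\mu_r$.
Since $\mu_r$ is a midpoint of $\mu_{r-h}$ and $\mu_{r+h}$, the continuous
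function
\[
F(t)=\tfrac12W_2^2(\sigma_t,\mu_{r-h})+\tfrac12W_2^2(\sigma_t,\mu_{r+h})
\]
is minimal at $t=0$. Hence there are $t_n\in(0,1/n)$ with
$\frac{d^+}{dt}F(t_n)\ge-1/n$. Adding \eqref{EVIk} for $\nu=\mu_{r\pm h}$ and
using \eqref{endpoint}, we obtain
\begin{equation}\label{sum}
u(r+h)+u(r-h)-2\,\Ent(\sigma_{t_n})
\ge-\frac1n+\frac12\sum_\pm\EE\,c\big(x_n,d(x_n,y_n^\pm)\big),
\end{equation}
where $(x_n,y_n^\pm)$ is some optimal coupling of $\sigma_{t_n}$ and
$\mu_{r\pm h}$.

The limit of the right-hand side does not depend on these couplings. To see
this, glue them to a random geodesic $\gamma$ of law $\Theta$ in such a way that
each pair $(\gamma_r,x_n)$ is optimal. Then $d(\gamma_r,x_n)\to0$ in $L^2$. Fix a
sign and put
\[
a=h|\dot\gamma|=d(\gamma_{r\mp h},\gamma_r),\qquad b_n=d(x_n,y_n^\pm).
\]
Then $\|a\|_2=hw$, $\|b_n\|_2\to hw$, and
\[
2hw=W_2(\mu_{r-h},\mu_{r+h})\le\|d(\gamma_{r\mp h},y_n^\pm)\|_2
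\le\|a+b_n\|_2+o(1).
\]
The parallelogram identity forces $b_n\to a$ in $L^2$. Since $k$ and $\vartheta$
are bounded and continuous, $\EE\,c(x_n,b_n)\to\EE\,c(\gamma_r,a)$.

By lower semicontinuity of the entropy, \eqref{sum} therefore yields
\[
\frac{u(r+h)+u(r-h)-2u(r)}{h^2}
\ge\int\big(k(\gamma_r)-\vartheta(h|\dot\gamma|)\big)\,|\dot\gamma|^2\,d\Theta.
\]
As $h\downarrow0$ the right-hand side tends to $\kappa_\Theta(r)$, which is
continuous in $r$. So the continuous function
$v(r)=u(r)+\int_0^1g(s,r)\,\kappa_\Theta(s)\,ds$ has nonnegative lower symmetric
second derivative on $(0,1)$. For $\delta>0$ the function
\[
v(r)-(1-r)\,v(0)-r\,v(1)-\delta\,r(1-r)
\]
then has no interior maximum, and it vanishes at $0$ and $1$. It is thus
nonpositive, and $\delta\downarrow0$ gives \eqref{CDk}.
\end{proof}

\begin{remark}
The proof in \cite{Stu} relies on the derivative estimates of \cite{AGMR} and on
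the uniqueness of optimal plans \cite{RS}. Both are avoided above, and the
argument shows in addition that under either condition \eqref{CDk} holds for
every optimal plan with endpoints in $\Dom(\Ent)$. The first implication adapts
the way in which the constant in an evolution variational inequality is improved
to the convexity constant of the functional; see \cite[Sect.~3.3]{MS} and
\cite[Sect.~3.2]{DMR}. The idea of starting the flow at an intermediate point of
a geodesic is due to Daneri and Savar\'e \cite{DS} and is also used in
\cite{Stu}. For variable bounds with a dimension parameter, see \cite{Ket}.
\end{remark}

\end{document}
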